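\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcounter{nn}[section]
\renewcommand{\thenn}{\thesection.\arabic{nn}}
\newenvironment{nn}{\par\medskip\noindent\refstepcounter{nn}\textbf{\thenn.}\ \ignorespaces}{\par\medskip}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}_{2}}
\newcommand{\muh}{\mu_{\mathrm{hyp}}}
\newcommand{\vol}{\mathrm{vol}_{\mathrm{hyp}}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Uniform sup-norm bounds for cusp forms \\ via the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma$ have finite index in a Fuchsian group $\Gamma_{0}$ of the first kind, and
let $S_{k}^{\Gamma}(z)$ be the sum of $|f_{j}(z)|^{2}\,\mathrm{Im}(z)^{2k}$ over an
orthonormal basis of the cusp forms of weight $2k$ for $\Gamma$. Friedman, Jorgenson,
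and Kramer proved that $S_{k}^{\Gamma}$ is $O_{\Gamma_{0}}(k^{3/2})$ in general and
$O_{\Gamma_{0}}(k)$ for cocompact $\Gamma_{0}$. We give a short proof of their theorem,
for all $k\geq 1$ and with explicit constants. It applies the mean value inequality on a
single Euclidean disc, centered where a cusp form is largest, and counts how often this
disc covers a point of the quotient.
\end{abstract}

\section{Introduction}

\begin{nn}\label{1.1}
\textbf{Statement of results.}
Fix a Fuchsian group $\Gamma_{0}\subseteq\PSL(\mathbb{R})$ of the first kind, that is, a
discrete subgroup whose quotient of the upper half-plane $\HH$ has finite area. Elliptic
elements are allowed. Given a subgroup $\Gamma\subseteq\Gamma_{0}$ of finite index and an
integer $k\geq 1$, write $M:=\Gamma\backslash\HH$ and
\begin{align*}
S_{k}^{\Gamma}(z):=\sum_{j=1}^{d}|f_{j}(z)|^{2}\,\mathrm{Im}(z)^{2k},
\end{align*}
where $f_{1},\ldots,f_{d}$ is a Petersson orthonormal basis of the cusp forms of weight
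$2k$ for $\Gamma$. We prove the following form of the main theorem of Friedman,
Jorgenson, and Kramer \cite{FJK}.

\smallskip
\emph{There is an integer $N$, depending only on $\Gamma_{0}$, such that
\begin{align}
\label{main1}
\sup_{z\in M}S_{k}^{\Gamma}(z)\leq\max\Big\{2Nk,\ 2k+\frac{k^{3/2}}{\pi}\Big\}
=O_{\Gamma_{0}}(k^{3/2})
\end{align}
for all subgroups $\Gamma\subseteq\Gamma_{0}$ of finite index and all $k\geq 1$. When
$\Gamma_{0}$ is cocompact, one has
\begin{align}
\label{main2}
\sup_{z\in M}S_{k}^{\Gamma}(z)\leq 2Nk=O_{\Gamma_{0}}(k).
\end{align}}

The integer $N$ is defined in \eqref{N}. The exponents arise as follows. The mean value
inequality on a disc of hyperbolic radius about $k^{-1/2}$ costs a factor $k$, the
reciprocal of the area. Over a compact part of $\Gamma_{0}\backslash\HH$, the disc covers
each point of $M$ a bounded number of times. At height $y$ in a cusp of width $a$, it
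winds about $y/(a\sqrt{k})$ times around the cusp. A cusp form attains its maximum at a
height $y\leq ak/(2\pi)$, so the winding costs a further factor $O(\sqrt{k})$, whatever
the value of $a$.
\end{nn}

\begin{nn}\label{1.2}
\textbf{Related results.}
The case $k=1$ is due to Jorgenson and Kramer \cite{JK}. The proof for all $k$ in
\cite{FJK} rests on the spectral expansion of the heat kernel of a Maass Laplacian, and
the effective bounds of \cite{FJK2} rest on the resolvent kernel. Auvray, Ma, and
Marinescu \cite{AMM} determined the leading term as $k\to\infty$ by localization and
weighted elliptic estimates; our upper bounds do not recover their sharp constant.

The simplest earlier treatment of general groups that we know of is that of
Aryasomayajula, Kramer, and von Pippich \cite[\S3]{AKP}; see Steiner \cite{Steiner} for
subgroups of the modular group. It starts from the expansion of the Bergman kernel as a
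series over $\Gamma$, separates the elliptic and parabolic terms, bounds the remaining
terms through an orbit counting inequality, and then invokes the maximum principle. It is
carried out for real weights $2k\geq 5$, and the series does not converge absolutely for
$k=1$. The proof of \eqref{main1} and \eqref{main2} below needs no kernel formula, no
infinite series over the group, and no estimate for the growth of orbits. Elliptic
points, small weights, and covers require no separate argument.

Each ingredient has precedents. The mean value property on an \emph{embedded} disc was
used by Teo \cite[Proposition~3.1]{Teo} for $k=2$. Jorgenson, Kramer, Smajlovi\'c, and
Spilioti \cite[Lemma~3.7 and Remark~3.8]{JKSS} used it to reprove the case $k=1$ for
torsion-free cocompact groups; theirs is the closest argument to ours. For $k=1$, see
also \cite[\S3]{CF}, and \cite{Bruin} for a bound in terms of a finite count of orbit
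points. The extremal property \eqref{extremal} and the scale $k^{-1/2}$ are standard for
high powers of line bundles, as in \cite{Berman}. Pairing a local estimate with a bound
on the height at which a form can be large is familiar for Maass forms, as in
\cite[\S4]{BT}. The height bound that we use, Lemma~\ref{5.1}, comes from
\cite[\S\S5--6]{FJK} and is reproved here. The contribution of this note is the
observation that one small disc, allowed to overlap itself in $M$, yields the whole
theorem.
\end{nn}

\begin{nn}\label{1.3}
\textbf{Outline of the paper.}
Section~2 lists the textbook facts that we use, and section~3 contains the local
estimate. We deduce \eqref{main2} in section~4 and \eqref{main1} in section~5, for all
covers at once. Section~6, on which these proofs do not depend, shows that both orders of
growth are attained.
\end{nn}

\section{Background material}

\begin{nn}\label{2.1}
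\textbf{Fuchsian groups.}
Points of $\HH$ are written $z=x+iy$ and $w=u+iv$, and
$\muh(w):=v^{-2}\dd u\dd v$. For $\gamma\in\PSL(\mathbb{R})$, we have
$\mathrm{Im}(\gamma z)=y\,|\gamma'(z)|$. Call $\sigma\in\PSL(\mathbb{R})$ a \emph{scaling
matrix} if the stabilizer of $\infty$ in $\sigma^{-1}\Gamma_{0}\sigma$ is generated by
$z\mapsto z+1$. We use the decomposition of $\Gamma_{0}\backslash\HH$ into a compact part
and cusps \cite[\S2.2]{Iw1}, and Shimizu's lemma \cite{Shimizu}, in the following form.
\begin{itemize}
\item[(A)] There is a compact set $K\subseteq\HH$ such that every point outside
$\Gamma_{0}K$ equals $\sigma z$ for some scaling matrix $\sigma$ and some $z$ with $y>2$.
For cocompact $\Gamma_{0}$, this reads $\Gamma_{0}K=\HH$.
\item[(B)] If the stabilizer of $\infty$ in a Fuchsian group is generated by
$z\mapsto z+1$, then every element $\gamma$ of the group outside this stabilizer has
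lower left entry of modulus at least $1$. Hence $|\gamma'(z)|\leq 1/y^{2}$ and
$\mathrm{Im}(\gamma z)\leq 1/y$.
\end{itemize}
Fix $K$ as in (A), and let $L\subseteq\HH$ be the union of the closed discs
$|w-z|\leq y/2$ with $z\in K$. Since $L$ is compact and $\Gamma_{0}$ acts properly
discontinuously, the number
\begin{align}
\label{N}
N:=\#\{\gamma\in\Gamma_{0}\mid\gamma L\cap L\neq\emptyset\}
\end{align}
is finite.
\end{nn}

\begin{nn}\label{2.2}
\textbf{Cusp forms.}
Put $(f|\sigma)(z):=f(\sigma z)\,\sigma'(z)^{k}$ for $\sigma\in\PSL(\mathbb{R})$. The
space $\mathcal{S}_{2k}^{\Gamma}$ consists of the holomorphic functions $f$ on $\HH$ that
satisfy $f|\gamma=f$ for all $\gamma\in\Gamma$ and vanish at the cusps. For such $f$, set
\begin{align*}
F_{f}(z):=|f(z)|^{2}\,y^{2k},\qquad\Vert f\Vert^{2}:=\int_{M}F_{f}\,\muh.
\end{align*}
The function $F_{f}$ is continuous on $M$ and tends to zero at the cusps, so it attains
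its maximum. For any $\sigma$, the function $f|\sigma$ is a cusp form for
$\sigma^{-1}\Gamma\sigma$ with the same norm as $f$, and $F_{f|\sigma}=F_{f}\circ\sigma$.

We may assume that $d\geq 1$. Applying the Cauchy--Schwarz inequality, with its case of
equality, to $f(z)=\sum_{j}c_{j}f_{j}(z)$ gives
\begin{align}
\label{extremal}
S_{k}^{\Gamma}(z)=\max_{\Vert f\Vert=1}F_{f}(z).
\end{align}
It therefore suffices to bound $F_{f}$ for an arbitrary cusp form $f$ of norm one.
\end{nn}

\section{Local analysis}

For $z\in\HH$, define a Euclidean disc and its multiplicity over $M$ by
\begin{align*}
D_{k}(z):=\Big\{w\in\mathbb{C}\ \Big|\ |w-z|<\frac{y}{2\sqrt{k}}\Big\},\qquad
m_{k}^{\Gamma}(z):=\sup_{w\in\HH}\#\{\gamma\in\Gamma\mid\gamma w\in D_{k}(z)\}.
\end{align*}
Note that $v>y/2$ for all $w\in D_{k}(z)$.

\begin{nn}\label{3.1}
\textbf{Lemma.} \emph{If $f\in\mathcal{S}_{2k}^{\Gamma}$ has norm one, then
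$F_{f}(z)\leq 2k\,m_{k}^{\Gamma}(z)$ for all $z\in\HH$.}
\begin{proof}
For $w\in D:=D_{k}(z)$, we have $|w-z|^{2}<y^{2}/(4k)<yv/(2k)$, and so
\begin{align*}
|w-\bar{z}|^{2}=4yv+|w-z|^{2}\leq 4yv\Big(1+\frac{1}{8k}\Big).
\end{align*}
The function $w\mapsto f(w)^{2}(w-\bar{z})^{4k-4}$ is holomorphic, so its value at $z$ is
its mean over $D$. As $D$ has Euclidean area $\pi y^{2}/(4k)$ and
$(1+\frac{1}{8k})^{2k-2}\leq e^{1/4}$, taking absolute values gives
\begin{align*}
|f(z)|^{2}(4y^{2})^{2k-2}\leq\frac{4k\,e^{1/4}}{\pi y^{2}}
\int_{D}|f(w)|^{2}(4yv)^{2k-2}\dd u\dd v.
\end{align*}
Cancel $(4y)^{2k-2}$, multiply by $y^{2}$, and note that $4e^{1/4}/\pi<2$. By the
$\Gamma$-invariance of $F_{f}\,\muh$, we obtain
\[
F_{f}(z)\leq 2k\int_{D}F_{f}\,\muh
=2k\int_{M}\#\{\gamma\in\Gamma\mid\gamma w\in D\}\,F_{f}(w)\,\muh(w)
\leq 2k\,m_{k}^{\Gamma}(z).\qedhere
\]
\end{proof}
\end{nn}

\section{Bounds in the cocompact setting}

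\begin{nn}\label{4.1}
\textbf{Theorem.} \emph{Let $\Gamma\subseteq\Gamma_{0}$ have finite index and let
$k\geq 1$. Then $S_{k}^{\Gamma}(z)\leq 2Nk$ for all $z\in\Gamma_{0}K$. In particular,
\eqref{main2} holds if $\Gamma_{0}$ is cocompact.}
\begin{proof}
By \eqref{extremal}, we have to bound $F_{f}(z)$ for $f$ of norm one. Choose
$\gamma_{0}\in\Gamma_{0}$ with $z\in\gamma_{0}K$. Replacing $f$ by $f|\gamma_{0}$ and
$\Gamma$ by $\gamma_{0}^{-1}\Gamma\gamma_{0}$, which is again a subgroup of $\Gamma_{0}$,
we may assume that $z\in K$. Then $D_{k}(z)\subseteq L$. If $\gamma_{1}w$ and
$\gamma_{2}w$ both lie in $D_{k}(z)$, then $\gamma_{2}\gamma_{1}^{-1}L$ meets $L$. For
fixed $\gamma_{1}\in\Gamma$, this leaves at most $N$ choices of $\gamma_{2}\in\Gamma$.
Hence $m_{k}^{\Gamma}(z)\leq N$, and Lemma~\ref{3.1} gives the claim.
\end{proof}
\end{nn}

\section{Bounds in the cofinite setting}

\begin{nn}\label{5.1}
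\textbf{Lemma.} \emph{Suppose that the stabilizer of $\infty$ in $\Gamma$ is generated by
the translation by $a>0$, and let $0\neq f\in\mathcal{S}_{2k}^{\Gamma}$. If $F_{f}$
attains its maximum at $z$, then $y\leq ak/(2\pi)$.}
\begin{proof}
With $q:=e^{2\pi iw/a}$, we have $f(w)=q\,h(q)$, where $h$ is holomorphic in the unit
disc. Thus
\begin{align*}
F_{f}(w)=|h(q)|^{2}\cdot\big(v^{2k}e^{-4\pi v/a}\big).
\end{align*}
The second factor has its unique maximum at $v_{0}:=ak/(2\pi)$. Suppose that $y>v_{0}$.
The maximum principle for $h$ on $|q|\leq e^{-2\pi v_{0}/a}$ gives a point $w$ with
$v=v_{0}$ at which the first factor is at least as large as at $z$. Since $F_{f}(z)>0$,
it follows that $F_{f}(w)>F_{f}(z)$, a contradiction.
\end{proof}
\end{nn}

\begin{nn}\label{5.2}
\textbf{Theorem.} \emph{The bound \eqref{main1} holds for every subgroup
$\Gamma\subseteq\Gamma_{0}$ of finite index and every $k\geq 1$.}
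\begin{proof}
Let $f\in\mathcal{S}_{2k}^{\Gamma}$ have norm one, and let $F_{f}$ attain its maximum at
$z$. By \eqref{extremal}, it suffices to bound $F_{f}(z)$. If $z\in\Gamma_{0}K$, then
$F_{f}(z)\leq 2Nk$ by Theorem~\ref{4.1}.

Otherwise, we use (A) and conjugate $\Gamma_{0}$, $\Gamma$, and $f$ by a scaling matrix.
We may thus assume that $y>2$ and that the stabilizer of $\infty$ in $\Gamma_{0}$ consists
of the integer translations. As $\Gamma$ has finite index, its stabilizer consists of the
translations by $a\mathbb{Z}$ for some integer $a\geq 1$.

The disc $D_{k}(z)$ lies above height $1$. So if $\gamma_{1}w,\gamma_{2}w\in D_{k}(z)$
with $\gamma_{1},\gamma_{2}\in\Gamma$, then (B), applied to $\Gamma_{0}$, shows that
$\gamma_{2}\gamma_{1}^{-1}$ fixes $\infty$. Being in $\Gamma$, it is a translation by a
multiple of $a$. Since $D_{k}(z)$ has diameter $y/\sqrt{k}$, Lemma~\ref{5.1} yields
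\begin{align*}
m_{k}^{\Gamma}(z)\leq 1+\frac{y}{a\sqrt{k}}\leq 1+\frac{\sqrt{k}}{2\pi}.
\end{align*}
Lemma~\ref{3.1} now gives $F_{f}(z)\leq 2k+k^{3/2}/\pi$.
\end{proof}
\end{nn}

\section{Optimality of the bounds}

In \cite[\S7]{FJK}, the order $k$ is shown to be attained for torsion-free cocompact
groups, and the lower bound $k^{3/2-\varepsilon}$ is derived for $\PSL(\mathbb{Z})$ from
estimates for symmetric square $L$-functions. The $\varepsilon$ was removed in
\cite{Steiner} and \cite{AMM}. For completeness, we give short proofs valid for all
groups. The first is the dimension count of \cite{FJK}. The second uses a Poincar\'e
series, as do \cite{Steiner} and \cite{HH} in the modular case.

\begin{nn}\label{6.1}
\textbf{Groups without cusps.}
Let $M$ be compact of genus $g$, with elliptic points of orders
$\nu_{1},\ldots,\nu_{t}$, and let $k\geq 2$. The dimension and volume formulas
\cite[\S\S2.5--2.6]{Shimura} state that
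\begin{align*}
d=(2k-1)(g-1)+\sum_{j=1}^{t}\Big\lfloor k\Big(1-\frac{1}{\nu_{j}}\Big)\Big\rfloor,\qquad
\frac{\vol(M)}{2\pi}=2g-2+\sum_{j=1}^{t}\Big(1-\frac{1}{\nu_{j}}\Big).
\end{align*}
Since $\lfloor k(1-1/\nu)\rfloor\geq(k-1)(1-1/\nu)$, we get
$d\geq(k-1)\vol(M)/(2\pi)-1$. The integral of $S_{k}^{\Gamma}$ over $M$ is $d$, so
\begin{align*}
\sup_{z\in M}S_{k}^{\Gamma}(z)\geq\frac{d}{\vol(M)}
\geq\frac{k-1}{2\pi}-\frac{1}{\vol(\Gamma_{0}\backslash\HH)}.
\end{align*}
Thus \eqref{main2} has the correct order of growth.
\end{nn}

\begin{nn}\label{6.2}
\textbf{Groups with cusps.}
Now let $M$ have a cusp, and let $k\geq 2$. After conjugation, the stabilizer
$\Gamma_{\infty}$ of $\infty$ in $\Gamma$ is generated by $z\mapsto z+1$. By
\cite[Chapter~3]{Iw2}, the Poincar\'e series
\begin{align*}
P(z):=\sum_{\gamma\in\Gamma_{\infty}\backslash\Gamma}\gamma'(z)^{k}e^{2\pi i\gamma z}
=\sum_{n=1}^{\infty}b_{n}e^{2\pi inz}
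\end{align*}
belongs to $\mathcal{S}_{2k}^{\Gamma}$ and satisfies
$\Vert P\Vert^{2}=b_{1}\,(2k-2)!/(4\pi)^{2k-1}$.

We first show that $b_{1}\to 1$ as $k\to\infty$. Let $R$ be the square $0<x<1$, $2<y<3$.
By (B), the sets $\gamma R$ with $\gamma\in\Gamma$ are pairwise disjoint, and for
$\gamma\notin\Gamma_{\infty}$ we have $|\gamma'|\leq 1/4$ on $R$, while $\gamma R$ lies
below height $1/2$. Reducing modulo $\Gamma_{\infty}$, we see that the Euclidean areas
$\int_{R}|\gamma'|^{2}\dd x\dd y$ of the sets $\gamma R$, summed over the nontrivial
cosets, total at most $1/2$. Therefore
\begin{align*}
|b_{1}-1|=\bigg|\int_{R}\big(P(z)-e^{2\pi iz}\big)e^{-2\pi iz}\dd x\dd y\bigg|
\leq e^{6\pi}\sum_{\substack{\gamma\in\Gamma_{\infty}\backslash\Gamma\\
\gamma\notin\Gamma_{\infty}}}\int_{R}|\gamma'|^{k}\dd x\dd y
\leq\frac{e^{6\pi}}{2}\,4^{2-k}.
\end{align*}
In particular, $b_{1}>0$ for large $k$. On the line $y=k/(2\pi)$, the maximum of $|P|$ is
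at least $b_{1}e^{-k}$. By \eqref{extremal} and Stirling's formula, we conclude that
\begin{align*}
\sup_{z\in M}S_{k}^{\Gamma}(z)
\geq\frac{b_{1}^{2}}{\Vert P\Vert^{2}}\Big(\frac{k}{2\pi e}\Big)^{2k}
=\frac{b_{1}\,(2k/e)^{2k}}{4\pi\,(2k-2)!}
=\big(1+o(1)\big)\frac{k^{3/2}}{2\pi^{3/2}}
\end{align*}
as $k\to\infty$, uniformly in $\Gamma$. For every group with cusps, the bound
\eqref{main1} is thus asymptotically sharp up to a factor of at most $2\sqrt{\pi}$.
\end{nn}

\end{document}
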